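\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oX}{\mathring X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Generic torus orbit closures in Richardson varieties]{Smoothness of generic torus orbit closures\\ in Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y^v_w$ be the closure of a generic torus orbit in a Richardson variety of arbitrary Lie type. We show that $Y^v_w$ is smooth as soon as it is smooth at the two fixed points $vB$ and $wB$. For every finite Coxeter group, we give a sharp bound for the degree of a vertex of a Bruhat interval polytope in terms of the degrees of the bottom and top vertices. In particular the polytope is simple if these two vertices are simple, as conjectured by Lee, Masuda and Park in type $A$. We also extend Gaetz's monotonicity theorem for vertex degrees from the symmetric group to all finite Coxeter groups.
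\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. For $v\le w$ in Bruhat order, the \emph{Richardson variety} $X^v_w\subset G/B$ is the intersection of the Schubert variety $X_w=\overline{BwB/B}$ with $X^v=\overline{B^-vB/B}$. Its $T$-fixed points are the $uB$ with $u\in[v,w]$. A $T$-orbit in $X^v_w$ is \emph{generic} if its closure contains all of them. We write $Y^v_w$ for the closure of any such orbit. Its moment polytope is the \emph{Bruhat interval polytope} \cite{KW,TW}
\[
Q^v_w=\Conv\{u\rho\mid v\le u\le w\},
\]
where $\rho$ is regular and dominant. This polytope makes sense for every finite Coxeter group. We omit $v$ when it is the identity $e$.

In type $A$, Lee and Masuda \cite{LM} proved that $Y_w$ is smooth at $uB$ exactly when a certain graph $\Gamma_w(u)$ is a forest, and conjectured that smoothness at $wB$ implies smoothness everywhere. Gaetz \cite{Ga} proved their conjecture by an analysis of these graphs. Lee, Masuda and Park \cite{LMP1}, \cite[\S1]{LMP2} conjectured more generally, still in type $A$, that $Q^v_w$ is simple if the vertices $v$ and $w$ are simple. The question is raised again in \cite[\S1.2.3]{Ga}. We prove this conjecture, and we do so in all types.

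\begin{theorem}[Theorem~\ref{thm:smooth}]\label{main1}
In any Lie type, $Y^v_w$ is smooth if and only if it is smooth at $vB$ and at $wB$.
\end{theorem}

Smoothness is in general stronger than simplicity of $Q^v_w$ (Example~\ref{ex:B2}). For simplicity we have a quantitative statement. Let $\deg u$ be the number of edges of $Q^v_w$ at the vertex $u\rho$, and put
\[
b(u)=\deg u-\dim Q^v_w\ \ge 0 .
\]
In the setting of \cite{LM}, this is the first Betti number of $\Gamma_w(u)$.

\begin{theorem}[Theorem~\ref{thm:all}]\label{main2}
Let $W$ be any finite Coxeter group. For $v\le u\le w$ we have
\[
b(u)\le b(v)+b(w).
\]
In particular, $Q^v_w$ is simple if and only if the vertices $v$ and $w$ are simple.
\end{theorem}

Equality can occur for all values of $b(v)$ and $b(w)$ (Example~\ref{ex:sharp}). When $v=e$ one can say more. The next theorem was suggested in \cite{LM} and proved in \cite{Ga} for the symmetric group.

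\begin{theorem}[Theorem~\ref{thm:mono}]\label{main3}
Let $W$ be any finite Coxeter group. If $u<u'$ are joined by an edge of $Q_w$, then $\deg u\le\deg u'$.
\end{theorem}

The idea behind Theorems~\ref{main1} and~\ref{main2} is that every neighbor of $u$ lies on a $T$-stable prime divisor of $X^v_w$ avoiding $uB$, and no such divisor contains two neighbors. It follows that edges at $u$ are bounded by divisors, which can be counted. In type $A$, smoothness of $Y_w$ is known to be equivalent to local factoriality of $X_w$ \cite{WY,LM,Ga}, and Gaetz asked for a geometric explanation \cite[\S1.2.1]{Ga}. Our argument gives one. It also shows that in other types $X_w$ must be replaced by the Schubert variety of the Langlands dual group (Corollary~\ref{cor:fact}).

Sections~\ref{sec:poly} and~\ref{sec:gen} prepare the combinatorial and geometric tools. Section~\ref{sec:div} proves Theorem~\ref{main2} for Weyl groups, and Section~\ref{sec:smooth} proves Theorem~\ref{main1}. In Section~\ref{sec:H} we treat the non-crystallographic groups by embedding $H_4$ in $E_8$. Section~\ref{sec:mono} proves Theorem~\ref{main3} and depends only on Section~\ref{sec:poly}.

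\section{Bruhat interval polytopes}\label{sec:poly}

Let $W$ be a finite reflection group of a Euclidean space $V$, with reduced root system $\Phi$, positive roots $\Phi^+$, simple roots $\alpha_s$, longest element $w_0$ and closed dominant chamber $C$. The letters $s,t$ denote simple reflections. Fix $\rho$ in the interior of $C$, and put $\Inv(x)=\{\gamma\in\Phi^+\mid x\gamma<0\}$. We use the basic properties of the Bruhat and weak orders \cite{BB} freely.

For $\emptyset\ne M\subset W$, let $Q(M)=\Conv\{x\rho\mid x\in M\}$, and identify $M$ with its set of vertices. The set $M$ is a \emph{Coxeter matroid} if all edges of $Q(M)$ are parallel to roots. Equivalently \cite[Ch.~6]{BGW}, for each $z\in W$ the set $z^{-1}M$ has a least element $z^{-1}x$ in Bruhat order. This vertex $x$ maximizes $\la\xi,\cdot\ra$ for all $\xi\in zC$. Hence the normal cone
\[
N(u)=\{\xi\in V\mid u\text{ maximizes }\la\xi,\cdot\ra\text{ on }Q(M)\}
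\]
is a union of chambers and is independent of $\rho$. Adjacent vertices differ by a reflection. We put
\[
E(u)=\{\gamma\in\Phi^+\mid us_\gamma\text{ is adjacent to }u\},\qquad K(u)=\R_{\ge0}E(u).
\]
Since $u\rho-us_\gamma\rho$ is a positive multiple of $u\gamma$, the cone $K(u)$ is dual to $u^{-1}N(u)$. Its extreme roots are the elements of $E(u)$, and it contains every $\gamma\in\Phi^+$ with $us_\gamma\in M$.

The following observation is used in all our counting arguments.

\begin{lemma}\label{lem:key}
Let $M'\subset M$ be Coxeter matroids, let $u\in M$, and let $N(u)$ be its normal cone in $Q(M)$. The set of $\xi\in N(u)$ whose maximum on $Q(M)$ is attained at an element of $M'$ is convex. In particular, if $M'$ contains two neighbors of $u$ in $Q(M)$, then $u\in M'$.
\end{lemma}

\begin{proof}
Define $\phi_M\colon V\to V$ by $\phi_M(\xi)=x^{-1}\xi$, where $x\in M$ maximizes $\xi$. Any two such $x$ are connected by edges orthogonal to $\xi$, so $\phi_M$ is well defined. It is an isometry on each normal cone, and therefore does not increase distances. Moreover $\la\phi_M(\xi),\rho\ra$ is the maximum of $\xi$ on $Q(M)$. So the set in question is
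\[
\{\xi\in N(u)\mid\phi_{M'}(\xi)=u^{-1}\xi\}.
\]
Let $\xi_1,\xi_2$ belong to it and let $\xi$ lie on the segment between them. Then $|\phi_{M'}(\xi)-u^{-1}\xi_i|\le|\xi-\xi_i|$ for $i=1,2$, and the two right hand sides add up to $|u^{-1}\xi_1-u^{-1}\xi_2|$. This forces $\phi_{M'}(\xi)=u^{-1}\xi$.

For the last assertion, take $\xi_1,\xi_2$ in the relative interiors of the two corresponding facets of $N(u)$. Their midpoint is maximized only at $u$.
\end{proof}

\begin{lemma}[Dyer]\label{lem:dyer}
For $\gamma\in\Inv(y)$ the following are equivalent.
\begin{enumerate}
\item $\gamma$ spans an extreme ray of $\R_{\ge0}\Inv(y)$.
\item $\ell(ys_\gamma)=\ell(y)-1$.
\item There is no $\kappa\ne\gamma$ such that $\kappa$ and $-s_\gamma\kappa$ both lie in $\Inv(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)$\Leftrightarrow$(2) see \cite[\S11.5]{Dy}. Since $\kappa-s_\gamma\kappa\in\R\gamma$, (1) implies (3). The set $\Inv(s_\gamma)\setminus\{\gamma\}$ is a disjoint union of pairs $\{\kappa,-s_\gamma\kappa\}$, and
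\[
\ell(y)-\ell(ys_\gamma)=2|\Inv(y)\cap\Inv(s_\gamma)|-\ell(s_\gamma).
\]
Hence (3) implies (2).
\end{proof}

Every Bruhat interval is a Coxeter matroid, and the vertex set of each face of $Q^v_w$ is a Bruhat interval \cite{CDM} (see \cite{TW} for earlier cases). So the edges of $Q^v_w$ are cover relations. Let $a(v,w)$ and $c(v,w)$ be the numbers of atoms and coatoms of $[v,w]$, both zero if $v=w$. We have $E(w)\subset\Inv(w)$, so by Lemma~\ref{lem:dyer} the neighbors of $w$ are exactly the coatoms. The map $x\mapsto w_0x$ reverses the Bruhat order and induces an isometry of polytopes. Thus the neighbors of $v$ are the atoms, and
\begin{equation}\label{eq:ends}
\deg v=a(v,w),\qquad \deg w=c(v,w).
\end{equation}

Write the Kazhdan--Lusztig $R$-polynomial as
\[
R_{v,w}(q)=q^{\ell}-d(v,w)q^{\ell-1}+\cdots,\qquad \ell=\ell(w)-\ell(v).
\]
Then $d(v,v)=0$, $d(v,w)=1$ for a cover, and $d(v,w)=d(w_0w,w_0v)$. If $ws<w$, the usual recursion gives
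\begin{equation}\label{eq:rec}
d(v,w)=\begin{cases}d(vs,ws)&\text{if }vs<v,\\ d(v,ws)&\text{if }v<vs\le ws,\\ d(v,ws)+1&\text{if }v<vs\not\le ws.\end{cases}
\end{equation}
Put $p(v,w)=c(v,w)-d(v,w)$ and $\bar p(v,w)=a(v,w)-d(v,w)=p(w_0w,w_0v)$. The number $p(v,w)$ is the coefficient of $q$ in the Kazhdan--Lusztig polynomial $P_{v,w}$ \cite[\S2]{Pa}. For $x\le y\le w$, the polynomial $P_{x,w}-P_{y,w}$ has nonnegative coefficients (\cite{BM} for Weyl groups, \cite{Pl} in general). Therefore
\begin{equation}\label{eq:KL}
p(x,w)\ge p(y,w)\ge0,\qquad \bar p(v,y)\ge\bar p(v,x)\ge0\qquad(v\le x\le y\le w).
\end{equation}

For Weyl groups the next inequality also follows from \cite{BGS}.

\begin{lemma}\label{lem:dim}
$\dim Q^v_w\le d(v,w)$.
\end{lemma}

\begin{proof}
For a subspace $F\subset V$, let $W_F$ be generated by the reflections in the roots lying in $F$. Since the graph of $Q^v_w$ is connected, the direction of its affine hull is the smallest $F$ with $[v,w]\subset W_Fv$. We use induction on $\ell(w)$, the case $w=e$ being clear. Let $ws<w$ and $v'=\min(v,vs)$, and let $F$ be the direction of $Q^{v'}_{ws}$. For $x\in[v,w]$ we have $\min(x,xs)\in[v',ws]\subset W_Fv'$.

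Suppose $vs<v$. If $xs<x$, then $x\in W_Fv$. If $xs>x$, then both $v$ and $x$ lie in $[v',ws]$, and again $x\in W_Fv$. Suppose next $vs>v$. Then $[v,w]\subset W_{F'}v$ for $F'=F+\R v\alpha_s$, and $F'=F$ if $vs\le ws$. Now compare with \eqref{eq:rec}.
\end{proof}

\section{Generic points in Richardson varieties}\label{sec:gen}

In Sections~\ref{sec:gen}--\ref{sec:smooth}, $\Phi$ is the root system of $G$, and we write $x$ for the fixed point $xB$. Put
\[
\oX_w=BwB/B,\quad \oX^v=B^-vB/B,\quad \oX^v_w=\oX^v\cap\oX_w,\quad U_x=xB^-B/B.
\]
We recall some standard facts.

\begin{enumerate}
\item[(F1)] $X^v_w$ is irreducible and normal of dimension $\ell(w)-\ell(v)$. The subset $\oX^v_w$ is smooth, open and dense. Its complement is the union of the \emph{boundary divisors} $X^v_y$ and $X^x_w$, where $y$ runs over the coatoms and $x$ over the atoms of $[v,w]$. See \cite{BL}.
\item[(F2)] The chart $U_x$ is $T$-isomorphic to a $T$-module with weights $-x\gamma$ $(\gamma\in\Phi^+)$. A closed $T$-stable set meets $U_x$ if and only if it contains $x$. For each weight $\lambda$, the line bundle $\mathcal L_\lambda$ has a rational $T$-eigensection $\sigma_{x,\lambda}$ which is regular and nowhere zero on $U_x$. For dominant $\lambda$ it is the Pl\"ucker coordinate of the extremal weight $x\lambda$. If $\lambda$ is also regular, its zero set is the complement of $U_x$.
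\item[(F3)] There is a $T$-isomorphism $U_x\cong\oX_x\times\oX^x$, equal to the identity on each of the two subvarieties $\oX_x$ and $\oX^x$. For $x\in[v,w]$ it restricts to
\[
U_x\cap X^v_w\cong(X^v\cap\oX_x)\times(\oX^x\cap X_w),\qquad U_x\cap\oX^v_w\cong\oX^v_x\times\oX^x_w .
\]
See \cite[Appendix]{KL} and \cite{KWY}.
\end{enumerate}

The fixed point set of a $T$-orbit closure is a Coxeter matroid \cite{GS}. The same holds for every irreducible closed $T$-stable $Z\subset G/B$. Indeed, by (F2), any point of the dense open set $Z\cap\bigcap_{x\in Z^T}U_x$ has an orbit closure with fixed point set $Z^T$. In particular, generic orbits exist in $X^v_w$.

Let $z$ lie in a generic orbit of $X^v_w$ and let $u\in[v,w]$. Identify $U_u$ with a $T$-module in any way. Let $A_u$ be the set of $\gamma\in\Phi^+$ such that $z$ has a nonzero component of weight $-u\gamma$. For a regular cocharacter $\xi$, the point $\lim_{t\to\infty}\xi(t)z$ is the vertex of $Q^v_w$ maximizing $\xi$. It equals $u$ exactly when $\xi$ is positive on $uA_u$. Thus
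\begin{equation}\label{eq:cone}
\R_{\ge0}A_u=K(u),\qquad\text{and hence}\qquad E(u)\subset A_u .
\end{equation}

The following replaces the forest criterion of \cite{LM}. We do not assume that $Y^v_w$ is normal.

\begin{proposition}\label{prop:crit}
There is a subgroup $L\subset\Z\Phi$ such that, for every $u\in[v,w]$, the set $E(u)$ lies in $L$ and spans $L\otimes\R$, and $Y^v_w$ is smooth at $u$ if and only if $E(u)$ is a basis of $L$.
\end{proposition}

\begin{proof}
Let $Y^v_w=\overline{Tz}$, and let $\Lambda$ be the group of characters of $T$ that are trivial on the stabilizer of $z$. For every $u$, the set $uA_u$ generates $\Lambda$, and $Y^v_w\cap U_u$ is the spectrum of the algebra of the semigroup $\Z_{\ge0}uA_u$. This variety is smooth at $u$ if and only if the semigroup is free. By \eqref{eq:cone}, this happens if and only if $uE(u)$ is a basis of $\Lambda$.

The group $\Lambda\subset\Z\Phi$ contains the roots of all edges of $Q^v_w$, so it is stable under their reflections. Therefore $L=u^{-1}\Lambda$ does not depend on $u$.
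\end{proof}

\section{Divisors avoiding a fixed point}\label{sec:div}

For $v\le u\le w$ put
\[
\Delta(v,u,w)=d(v,u)+d(u,w)-d(v,w).
\]
By (F1) and (F2), the set $X^v_w\setminus U_u$ is the zero set of a nonzero section on an irreducible variety. So all its irreducible components are $T$-stable prime divisors.

\begin{proposition}\label{prop:count}
The set $\oX^v_w\setminus U_u$ has exactly $\Delta(v,u,w)$ irreducible components.
\end{proposition}

\begin{proof}
We use the virtual Poincar\'e polynomial \cite[\S4.5]{Fu}, written in the variable $q=t^2$. It is additive and multiplicative. For a variety of dimension at most $k$, the coefficient of $q^k$ is the number of $k$-dimensional components. By Deodhar's decomposition \cite{De}, its value on $\oX^v_w$ is $R_{v,w}(q)$. By (F3), its value on $\oX^v_w\setminus U_u$ is
\[
R_{v,w}-R_{v,u}R_{u,w}=\Delta(v,u,w)\,q^{\ell(w)-\ell(v)-1}+\text{lower terms}.\qedhere
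\]
\end{proof}

\begin{theorem}\label{thm:weyl}
Let $W$ be a Weyl group and $v\le u\le w$. Then
\begin{equation}\label{eq:star}
\deg u\le\bigl(c(v,w)-c(u,w)\bigr)+\bigl(a(v,w)-a(v,u)\bigr)+\Delta(v,u,w).
\end{equation}
\end{theorem}

\begin{proof}
Every neighbor of $u$ lies outside $U_u$, hence on a component $D$ of $X^v_w\setminus U_u$. The set $D^T$ is a Coxeter matroid contained in $[v,w]\setminus\{u\}$. By Lemma~\ref{lem:key} it contains at most one neighbor of $u$. Thus $\deg u$ is at most the number of components.

Exactly $\Delta(v,u,w)$ components meet $\oX^v_w$. The others are boundary divisors not containing $u$. There are $c(v,w)-c(u,w)$ coatoms $y$ with $y\not\ge u$, and $a(v,w)-a(v,u)$ atoms $x$ with $x\not\le u$.
\end{proof}

By \eqref{eq:ends}, the inequality \eqref{eq:star} can be rewritten as
\[
\deg u\le\deg v+\deg w-d(v,w)-p(u,w)-\bar p(v,u).
\]
So Lemma~\ref{lem:dim} and \eqref{eq:KL} give the following, for any finite Coxeter group.

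\begin{corollary}\label{cor:b}
If \eqref{eq:star} holds, then $b(u)\le b(v)+b(w)$.
\end{corollary}

\begin{example}\label{ex:sharp}
In $\mathfrak S_4$, the polytope $Q_{3412}$ has $b(e)=0$ and $b(3412)=1$. Its image under $w_0$ is $Q^{2143}_{4321}$, with $b(2143)=1$ and $b(4321)=0$. The product of $j$ copies of the first and $i$ copies of the second is a Bruhat interval polytope in $\mathfrak S_{4(i+j)}$ with $b(v)=i$ and $b(w)=j$. The vertex $u$ whose entries are $3412$ and $2143$ in the respective factors has $b(u)=i+j$. Thus Theorem~\ref{main2} is sharp, and neither of the two end vertices can be omitted from it.
\end{example}

\section{Smoothness of $Y^v_w$}\label{sec:smooth}

We need the following known fact (cf.\ \cite{CGGLSS}, and see \cite{AP} for Chow and Picard groups of Richardson varieties). Proposition~\ref{prop:count} gives a quick proof.

\begin{lemma}\label{lem:ufd}
The class group of $\oX^v_w$ is trivial. Hence the boundary divisors generate the class group of $X^v_w$.
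\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. Let $ws<w$, and let $P_s\supset B$ be the minimal parabolic subgroup of $s$. The fiber $F\cong\mathbb P^1$ of $G/B\to G/P_s$ through a point of $\oX^v_w$ has one point in $\oX_{ws}$ and all others in $\oX_w$. If $vs<v$, passing to that one point gives the standard isomorphism $\oX^v_w\cong\oX^{vs}_{ws}$, and we are done.

Let $vs>v$. Then $v\le ws$, and all but one point of $F$ lie in $\oX^v$. Consider the regular function $f=\sigma_{ws,\omega_s}/\sigma_{w,\omega_s}$ on $\oX_w$, where $\omega_s$ is the fundamental weight of $s$. Since $ws\omega_t=w\omega_t$ for $t\ne s$, the locus $f\ne0$ in $\oX^v_w$ is
\[
U_{ws}\cap\oX^v_w\cong\oX^v_{ws}\times\C^*.
\]
Its class group is trivial by induction. Its complement has $\Delta(v,ws,w)\le1$ components, by \eqref{eq:rec}. It remains to see that $\dv f$ is reduced, for then the complement is empty or a principal prime divisor.

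The bundle $\mathcal L_{\omega_s}$ has degree one on $F$. At the point $F\cap\oX_{ws}$, the denominator of $f$ vanishes and the numerator does not. So $f$ is a coordinate on $F\cap\oX_w$, and $df$ vanishes nowhere on $\oX^v_w$.
\end{proof}

\begin{theorem}\label{thm:smooth}
If $Y^v_w$ is smooth at $v$ and $w$, then it is smooth.
\end{theorem}

\begin{proof}
Let $L$ be as in Proposition~\ref{prop:crit}. We know that $E(v)$ and $E(w)$ are bases of $L$, and we must show the same for every $E(u)$.

Let $G^\vee$ be the simply connected group whose \emph{coroots} are $\Phi$. Its Weyl group is $W$ and its weight lattice is $\mathcal X=\Hom(\Z\Phi,\Z)$. For the rest of this proof, all varieties are taken in the flag variety of $G^\vee$, and $X=X^v_w$. For $u\in[v,w]$ and $\gamma\in E(u)$, the variety $X$ contains the $T$-stable curve $\mathbb P_{u,\gamma}$ joining $u$ and $us_\gamma$. On this curve $\mathcal L_\lambda$ has degree $\la\lambda,\gamma\ra$. Chevalley's formula gives
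\begin{equation}\label{eq:chev}
\dv(\sigma_{w,\lambda}|_X)=\sum_{\gamma\in E(w)}\la\lambda,\gamma\ra X^v_{ws_\gamma},\qquad
\dv(\sigma_{v,\lambda}|_X)=\sum_{\gamma\in E(v)}\la\lambda,\gamma\ra X^{vs_\gamma}_w .
\end{equation}
Indeed, the multiplicities in the first formula are the same as on $X_w$, because $\sigma_{w,\lambda}|_{X_w}$ is a $B$-eigenvector and the action map $B\times(\oX^v\cap X_w)\to X_w$ is smooth. The second formula is symmetric.

\medskip\noindent
{\bf Claim.} Every Weil divisor $D$ on $X$ is $\mathbb Q$-Cartier, and there is $\mu_D\in\Hom(L,\Z)$ such that $D\cdot\mathbb P_{u,\gamma}=\mu_D(\gamma)$ for all $u$ and all $\gamma\in E(u)$.
\medskip

By Lemma~\ref{lem:ufd} we may assume that $D$ is a boundary divisor, say $D=X^v_{ws_\delta}$. Let $\mu_D$ be the element dual to $\delta$ with respect to the basis $E(w)$ of $L$. Some positive multiple $k\mu_D$ extends to $\lambda\in\mathcal X$. By \eqref{eq:chev}, $kD$ is the divisor of a rational section of $\mathcal L_\lambda$. For $D=X^{vs_\delta}_w$ use the basis $E(v)$ instead. This proves the claim.

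Now fix $u$ and $\delta\in E(u)$. A root is primitive in $\Z\Phi$, so there is $\lambda\in\mathcal X$ with $\la\lambda,\delta\ra=1$. Write $\dv(\sigma_{u,\lambda}|_X)=\sum_j n_jD_j$, where the $D_j$ are the components of $X\setminus U_u$. Let $D$ be the sum of those terms $n_jD_j$ with $us_\delta\in D_j$.

The divisor $D_j$ is $T$-stable and avoids $u$, so it meets $\mathbb P_{u,\gamma}$ only if it contains $us_\gamma$. Therefore
\[
\mu_D(\delta)=D\cdot\mathbb P_{u,\delta}=\mathcal L_\lambda\cdot\mathbb P_{u,\delta}=1.
\]
By Lemma~\ref{lem:key}, $D$ is disjoint from the other curves $\mathbb P_{u,\gamma}$, so $\mu_D(\gamma)=0$ for $\gamma\in E(u)\setminus\{\delta\}$. Thus $E(u)$ has a dual family in $\Hom(L,\Z)$. Since $E(u)$ spans $L\otimes\R$, it is a basis of $L$.
\end{proof}

\begin{corollary}\label{cor:fact}
In any Lie type, the following are equivalent.
\begin{enumerate}
\item $Y_w$ is smooth.
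\item $Y_w$ is smooth at $w$.
\item The roots $\gamma\in\Phi^+$ with $\ell(ws_\gamma)=\ell(w)-1$ form a basis of $\bigoplus_{s\le w}\Z\alpha_s$.
\item The Schubert variety of $w$ in the flag variety of $G^\vee$ is locally factorial.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $E(e)=\{\alpha_s\mid s\le w\}$. This forces $L=\Z E(e)$, so $Y_w$ is smooth at $e$. Hence (1), (2) and (3) are equivalent.

The class group of the Schubert variety in (4) is free on the Schubert divisors, and all its line bundles are of the form $\mathcal L_\lambda$ \cite{Ma}. By \eqref{eq:chev}, (4) says that the map $\mathcal X\to\Z^{E(w)}$ is onto. This means that $E(w)$ is a basis of a direct summand of $\Z\Phi$, which is (3).
\end{proof}

\begin{example}\label{ex:B2}
In type $B_2$, let $\alpha_s$ be short, $\alpha_t$ long and $w=tst$. Then $E(w)=\{\alpha_t,\alpha_t+2\alpha_s\}$ generates a subgroup of index two in $\Z\Phi$. So $Y_w$ is singular, although the polygon $Q_w$ is simple. The corresponding coroots form a basis of the coroot lattice, so $X_w$ itself is locally factorial. Thus the dual group is needed in Corollary~\ref{cor:fact}.
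\end{example}

\section{Non-crystallographic groups}\label{sec:H}

Let $W$ be of type $H_4$ and $\hat W$ of type $E_8$. Objects attached to $\hat W$ carry a hat, and $\preceq$ is its Bruhat order. We use the classical embedding of \cite{Lu,MP}, which has the following properties.

The simple reflections of $\hat W$ split into four commuting pairs $\{s',s''\}$, and $s\mapsto s's''$ embeds $W$ in $\hat W$. The space $V$ is a $W$-stable subspace of $\hat V$. The orthogonal projection $\hat V\to V$ sends every root of $\hat\Phi$ to a positive multiple of a root of $\Phi$. The roots lying over the ray of $x\alpha_s$ $(x\in W)$ are exactly $x\alpha_{s'}$ and $x\alpha_{s''}$.

It follows that the projection preserves the signs of roots and that $\hat\ell=2\ell$ on $W$. Regular points of $V$ are regular in $\hat V$, so we may use the same $\rho$ for both groups. Both longest elements equal $-1$.

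\begin{lemma}\label{lem:order}
Let $u,w\in W$ and $us>u$. Then $u\preceq w$ if and only if $u\le w$. Each of the conditions $us'\preceq w$, $us''\preceq w$ and $us\preceq w$ is equivalent to $us\le w$.
\end{lemma}

\begin{proof}
Let $y\in u\la s',s''\ra$. Put $\bar y=u$ if $y=u$, and $\bar y=us$ otherwise. By the subword property, $\bar y\le w$ implies $y\preceq w$. We prove the converse by induction on $\ell(w)$, the case $w=e$ being clear. Let $y\preceq w$ and $tw<w$. The least element $y_0$ of $\la t',t''\ra y$ satisfies $y_0\preceq tw$.

If $u\alpha_s=\alpha_t$, then $\la t',t''\ra u=u\la s',s''\ra$ and $y_0=u$. By induction $u\le tw$, so both $u$ and $us=tu$ are at most $w$.

Otherwise $u^{-1}\alpha_t\neq\pm\alpha_s$. Then $y^{-1}\alpha_{t'}$ and $y^{-1}\alpha_{t''}$ have the sign of $u^{-1}\alpha_t$, so $y_0$ is $y$ or $ty$. Also $tus>tu$. Induction, applied to $u$ or to $tu$, gives $\bar y\le tw$ or $t\bar y\le tw$. In both cases $\bar y\le w$.
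\end{proof}

\begin{lemma}\label{lem:fold}
Let $v\le w$ in $W$.
\begin{enumerate}
\item $\hat d(v,w)=2d(v,w)$.
\item Every regular $\xi\in V$ is maximized on $\hat Q^v_w$ at an element of $W$. Consequently $N(u)\subset\hat N(u)$ for all $u\in[v,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. Let $ws<w$.

(1) Apply \eqref{eq:rec} in $\hat W$ to $s'$ and then to $s''$. If $vs<v$ we get $\hat d(v,w)=\hat d(vs,ws)$. If $vs>v$, we add $1$ to $\hat d(v,ws)$ for each of the relations $vs'\preceq ws'$ and $vs''\preceq ws$ that fails. The first is equivalent to $vs'\preceq ws$ by the lifting property. By Lemma~\ref{lem:order}, both are equivalent to $vs\le ws$.

(2) Put $v'=\min(v,vs)$ and $P=\la s',s''\ra$. The $\hat W$-intervals from $v$ to $w$ and from $v'$ to $ws$ have the same image in $\hat W/P$. This image consists of the cosets whose least element lies between $v'$ and $ws$.

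Let $\xi\in z\hat C$. For either interval $M$, the maximizing vertex $y$ is characterized by $z^{-1}y=\min z^{-1}M$. The map $\hat W\to\hat W/P$ preserves Bruhat order, so the coset $yP$ depends only on the image of $M$. By induction, this coset is $uP$ for some $u\in W$ with $us>u$.

By Lemma~\ref{lem:order} and its image under $w_0$, the coset $uP$ meets the $\hat W$-interval from $v$ to $w$ in $\{u\}$, $\{us\}$ or all of $uP$. In the last case the maximum is attained at $u$ or $us$, because $\xi$ has the same sign on $u\alpha_{s'}$ and $u\alpha_{s''}$.
\end{proof}

\begin{proposition}\label{prop:H4}
The inequality \eqref{eq:star} holds in type $H_4$.
\end{proposition}

\begin{proof}
All varieties in this proof are of type $E_8$, while neighbors refer to the $H_4$-polytope $Q^v_w$. Let $\mathcal D$ be the set of components of $X^v_w\setminus U_u$ that meet $\oX^v_w$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:fold}, $|\mathcal D|=2\Delta(v,u,w)$. For a neighbor $x=s_\beta u$ of $u$, with $\beta\in\Phi^+$, choose $\xi_x\in N(u)\cap N(x)$ orthogonal to no root of $\Phi$ other than $\pm\beta$. Then $\xi_x\in\hat N(u)\cap\hat N(x)$.

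\emph{No $D\in\mathcal D$ contains two neighbors $x_1,x_2$.} The segment from $\xi_{x_1}$ to $\xi_{x_2}$ contains a regular point, which is maximized on $\hat Q^v_w$ only at $u$. So Lemma~\ref{lem:key} would give $u\in D$.

\emph{A neighbor $x<u$ lies on at least $2\Delta(x,u,w)$ members of $\mathcal D$.} Let $\lambda$ be a regular dominant weight, and consider $\varphi=\sigma_{u,\lambda}/\sigma_{x,\lambda}$ on $U_x\cap X^v_w$. Its weight is $\pm(u\lambda-x\lambda)$, which is orthogonal to $\xi_x$. Choose weight coordinates on the two factors of $U_x\cong\oX_x\times\oX^x$. They are indexed by $\gamma\in\hat\Phi^+$, and belong to the second factor when $x\gamma>0$.

By \eqref{eq:cone}, every coordinate that is not identically zero on $U_x\cap X^v_w$ has $\la\xi_x,x\gamma\ra\ge0$. Hence $\varphi$ is a polynomial in the coordinates with $\la\xi_x,x\gamma\ra=0$. For these, $x\gamma$ lies over $\pm\beta$. Since $x^{-1}\beta>0$, it lies over $\beta$ and is positive. So $\varphi$ depends only on the second factor, and (F3) gives
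\[
(U_x\cap\oX^v_w)\setminus U_u\cong\oX^v_x\times(\oX^x_w\setminus U_u).
\]
This variety has $2\Delta(x,u,w)$ components. Their closures belong to $\mathcal D$ and meet $U_x$, so they contain $x$.

By symmetry under $w_0$, a neighbor $x>u$ lies on at least $2\Delta(v,u,x)$ members of $\mathcal D$. Summing over the neighbors, we obtain
\[
\sum_{x<u}\Delta(x,u,w)+\sum_{x>u}\Delta(v,u,x)\le\Delta(v,u,w).
\]
Next apply Lemma~\ref{lem:key} in $W$ to the intervals $[v,y]$, where $y\not\ge u$ is a coatom of $[v,w]$, and dually to atoms. This gives
\begin{align*}
\sum_{x<u}\bigl(c(x,w)-c(u,w)\bigr)&\le c(v,w)-c(u,w),\\
\sum_{x>u}\bigl(a(v,x)-a(v,u)\bigr)&\le a(v,w)-a(v,u).
\end{align*}
Add the three inequalities. The right hand side is that of \eqref{eq:star}. On the left, a neighbor $x<u$ contributes $1+p(x,w)-p(u,w)$, and a neighbor $x>u$ contributes $1+\bar p(v,x)-\bar p(v,u)$. Each contribution is at least $1$ by \eqref{eq:KL}.
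\end{proof}

\begin{theorem}\label{thm:all}
In every finite Coxeter group, $b(u)\le b(v)+b(w)$ for $v\le u\le w$.
\end{theorem}

\begin{proof}
The function $b$ is additive on products of polytopes, so we may assume that $W$ is irreducible. For dihedral groups $b=0$. Weyl groups and $H_4$ are covered by Theorem~\ref{thm:weyl}, Proposition~\ref{prop:H4} and Corollary~\ref{cor:b}. Finally, $H_3$ is a standard parabolic subgroup of $H_4$.
\end{proof}

\section{Right weak order and monotonicity of degrees}\label{sec:mono}

In this section $W$ is any finite Coxeter group, and $N_w(u)$ is the normal cone of $Q_w$ at $u$. Put $J(x)=\Inv(x^{-1})$. The right weak order, given by $x\le_Ry\iff J(x)\subset J(y)$, is a lattice with meet $\wedge$. We call $\beta\in\Phi^+$ an \emph{upper wall} of $N_w(u)$ if $\beta\in uE(u)$, that is, if $s_\beta u$ is a neighbor of $u$ above $u$.

In type $A$, the first half of the next lemma is \cite[Proposition~4.3]{LM}, and the second is closely related to \cite[\S4]{Ga}.

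\begin{lemma}\label{lem:top}
For $u\le w$ there is $\tau\in W$ such that $N_w(u)$ is the union of the chambers $xC$ with $x\in[u,\tau]_R$. For every upper wall $\beta$ of $N_w(u)$, the root $\tau^{-1}\beta$ is simple.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. For $w=e$ take $\tau=w_0$. Let $sw<w$ and $H=\{\xi\mid\la\xi,\alpha_s\ra\ge0\}$. The polytope $Q_w$ is $s$-stable. A point in the interior of $H$ is maximized only at elements $x$ with $sx>x$, and these satisfy $x\le sw$. Therefore, if $su>u$,
\[
N_w(u)=N_{sw}(u)\cap H,\qquad N_w(su)=sN_w(u).
\]
The statement for $su$, with $s\tau$ in place of $\tau$, follows from the statement for $u$. So assume $su>u$, and let $\tau'$ be the element attached to $N_{sw}(u)$. The chambers in $H$ are indexed by $[e,sw_0]_R$, so the first assertion holds with $\tau=\tau'\wedge sw_0$.

Let $\beta$ be an upper wall of $N_w(u)$. If $\tau=\tau'$, we are done by induction. Otherwise it suffices to find a weak cover $y$ of $\tau$ with $J(y)=J(\tau)\cup\{\beta\}$.

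If $\beta=\alpha_s$, take any cover $y\le_R\tau'$ of $\tau$. It is not below $sw_0$, so its new inversion is $\alpha_s$.

If $\beta\ne\alpha_s$, then $\beta$ is an upper wall of $N_{sw}(u)$, so $J(s_\beta\tau')=J(\tau')\cup\{\beta\}$ by induction. Choose $x\in[u,\tau]_R$ such that $xC$ has a facet in $\beta^\perp$. Then $J(s_\beta x)=J(x)\cup\{\beta\}$. The element $\tau_1=(s_\beta\tau')\wedge sw_0$ lies above both $\tau$ and $s_\beta x$, so $\tau_1\ne\tau$. A cover $y\le_R\tau_1$ of $\tau$ is not below $\tau'$, so its new inversion is $\beta$.
\end{proof}

Put $\Psi(u)=K(u)\cap\Phi$ and $z=u^{-1}\tau$. By the lemma,
\begin{equation}\label{eq:Psi}
\Psi(u)=\Phi^+\cap z\Phi^+=\Inv(w_0z^{-1}),
\end{equation}
and every $\gamma\in E(u)$ with $u\gamma>0$ is a simple root of the positive system $z\Phi^+$.

\begin{lemma}\label{lem:nest}
If $u<u'$ are adjacent in $Q_w$, then $\Psi(u')\subset\Psi(u)$.
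\end{lemma}

\begin{proof}
Write $u'=s_\beta u$ with $\beta>0$. Let $\xi\in N_w(u)$, so that $\la\xi,\beta\ra\ge0$, and let $x\le w$. If $s_\beta x<x$, then $s_\beta x\le w$. If $s_\beta x>x$, then $\la\xi,s_\beta x\rho\ra\le\la\xi,x\rho\ra$. In both cases
\[
\la s_\beta\xi,x\rho\ra=\la\xi,s_\beta x\rho\ra\le\la\xi,u\rho\ra=\la s_\beta\xi,u'\rho\ra .
\]
Thus $u^{-1}N_w(u)\subset u'^{-1}N_w(u')$. Now take dual cones.
\end{proof}

\begin{theorem}\label{thm:mono}
Let $u<u'=us_\gamma$ be adjacent in $Q_w$, with $\gamma\in\Phi^+$. For every $\delta\in E(u)\setminus\{\gamma\}$, the plane $\Pi=\R\gamma+\R\delta$ contains an element of $E(u')\setminus\{\gamma\}$. Consequently $\deg u\le\deg u'$.
\end{theorem}

\begin{proof}
No three extreme rays of $K(u)$ are coplanar, and $\gamma\in E(u')$. So the first assertion implies the second. Write $\Psi,\Psi'$ for $\Psi(u),\Psi(u')$, and $z,z'$ for the corresponding elements in \eqref{eq:Psi}.

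\emph{Step 1. Reductions.} Suppose $u\delta>0$. Then $u\gamma$ and $u\delta$ are both walls of the chamber $uzC\subset N_w(u)$. A generic point of their common face in this chamber is maximized on a polygon parallel to $u\Pi$ containing $u$ and $u'$. The second edge of this polygon at $u'$ gives the required root. If $\delta\in\Psi'$, then $\delta$ is extreme in $\Psi'\subset\Psi$, so $\delta\in E(u')$. We may therefore assume that $u\delta<0$ and $\delta\notin\Psi'$.

List $\Phi^+\cap\Pi$ in angular order as $\eta_1,\dots,\eta_m$. By \eqref{eq:Psi}, each of $\Psi\cap\Pi$ and $\Psi'\cap\Pi$ is an initial or final segment of this list. The former has ends $\gamma$ and $\delta$. The latter is contained in it and does not contain $\delta$. So, after reversing the list if necessary, $\gamma=\eta_1$ and
\[
\Psi'\cap\Pi=\{\eta_1,\dots,\eta_q\},\qquad q<m.
\]
Since $\gamma$ is simple in $z\Phi^+$ and $\eta_2\in\Psi$, we have $\eta_m=s_\gamma\eta_2\in\Psi$. Thus $\delta=\eta_m$. Moreover $u'\eta_2=u\delta<0$, so $\eta_2\in\Psi'$ and $q\ge2$.

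It suffices to show that $\eta_q$ is extreme in $\Psi'$. Suppose not. By Lemma~\ref{lem:dyer}, there is $\kappa\ne\eta_q$ with $\kappa,-s_{\eta_q}\kappa\in\Psi'$. We have $\kappa\notin\Pi$, because $\eta_q$ is an end of $\Psi'\cap\Pi$.

\emph{Step 2. The dihedral orbit of $\kappa$.} Number the closed chambers of the dihedral group $\la s_\gamma,s_\delta\ra$ in $\Pi$ cyclically as $C_j$ $(j\in\Z/2m)$, with $C_0$ dominant and $C_1=s_\delta C_0$. Put $r=m-q$. The reflections $s_\gamma$, $s_\delta$, $s_{\eta_q}$ act on the indices by
\[
j\mapsto-1-j,\qquad j\mapsto1-j,\qquad j\mapsto2r+1-j .
\]
Index the orbit of $\kappa$ equivariantly as $(o_j)$, possibly with repetitions, so that $o_j$ projects into $C_j$. Since $\la\kappa,\eta_q\ra>0$, we have $\kappa=o_k$ for an integer $k$ with $r-m<k\le r$. Put $k^*=2r+1-k$.

Let $I_0$, $I$, $I'$ be the sets of $j$ such that $o_j$ lies in $\Phi^+$, $z\Phi^+$, $z'\Phi^+$ respectively. Applying $\Psi'\subset\Psi$ to $o_j$ and to $-o_j$, and using the choice of $\kappa$, we get
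\begin{equation}\label{eq:arcs}
I_0\cap I'\subset I\subset I_0\cup I',\qquad k\in I_0\cap I',\qquad k^*\notin I_0\cup I'.
\end{equation}

If a vector $\theta$ projects into $C_i$, then $\la\theta,o_j\ra\ge\la\theta,o_{j'}\ra$ whenever $j$ is strictly closer to $i$ than $j'$ is in $\Z/2m$. This is the usual monotonicity along the Bruhat order of a dihedral group. The vectors $\rho$ and $z\rho$ project into $C_0$, and $z'\rho$ projects into $C_r$. Hence $I_0$ and $I$ are closed under moving strictly closer to $0$, and $I'$ is closed under moving strictly closer to $r$. In particular, for integers $j$,
\begin{equation}\label{eq:Iprime}
j\in I'\ \text{ if }k\le j\le k^*-2,\qquad j\notin I'\ \text{ if }k^*-2m\le j\le k-2 .
\end{equation}
Since $\gamma$ is simple in $z\Phi^+$, the set $I$ is stable under $j\mapsto-1-j$. It contains $k$ but not $k^*$. Therefore $I=\{-h-1,\dots,h\}$ for some $0\le h\le m-2$, and
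\[
-h-1\le k\le h,\qquad h+1\le k^*\le2m-2-h .
\]

\emph{Step 3. The contradiction.} Consider the following two conditions.
\begin{enumerate}
\item[(a)] $-h-1\notin I_0$. Then $-h-1\in I'$ by \eqref{eq:arcs}, so $-h-1\ge k-1$ by \eqref{eq:Iprime}. Since $k\in I_0$, this forces $k=-h$.
\item[(b)] $h+1\in I_0$. Then $h+1\notin I'$ by \eqref{eq:arcs}, so $h+1\ge k^*-1$ by \eqref{eq:Iprime}. Since $k^*\notin I_0$, this forces $k^*=h+2$.
\end{enumerate}
They cannot both hold, because $k+k^*$ is odd. If (b) holds, put $j=h+1$. If (b) fails, put $j=h$. In the latter case $-h\in I_0$, either because (a) holds and $k=-h$, or because $-h-1\in I_0$. In all cases
\[
-j\in I_0\cap I,\qquad j+1\notin I_0\cup I .
\]
Thus $o_{-j}$ and $-o_{j+1}=-s_\delta o_{-j}$ both lie in $\Psi$. By Lemma~\ref{lem:dyer}, this contradicts the extremality of $\delta$ in $\Psi$.
\end{proof}

\begin{thebibliography}{99}

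\bibitem{AP} D. Anderson and S. Payne, \emph{On Chow and Picard groups of Richardson varieties}, arXiv:2610.15161.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{BGW} A. V. Borovik, I. M. Gelfand and N. White, \emph{Coxeter matroids}, Birkh\"auser, 2003.

\bibitem{BGS} L. Bossinger, M. Gorsky and J. Simental, \emph{Torus actions on compactified braid varieties and polytopality of subword complexes}, arXiv:2609.12414.

\bibitem{BM} T. Braden and R. MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. 321 (2001).

\bibitem{BL} M. Brion and V. Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory 7 (2003).

\bibitem{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).

\bibitem{CDM} F. Caselli, M. D'Adderio and M. Marietti, \emph{Weak generalized lifting property, Bruhat intervals, and Coxeter matroids}, Int. Math. Res. Not. (2021); arXiv:1904.10208.

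\bibitem{De} V. V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem{Dy} M. Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math. 71 (2019); arXiv:1108.5557.

\bibitem{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.

\bibitem{Ga} C. Gaetz, \emph{One-skeleton posets of Bruhat interval polytopes}, Adv. Math. 428 (2023); arXiv:2208.13826.

\bibitem{GS} I. M. Gelfand and V. V. Serganova, \emph{Combinatorial geometries and torus strata on homogeneous compact manifolds}, Russian Math. Surveys 42 (1987).

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{KWY} A. Knutson, A. Woo and A. Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. 20 (2013).

\bibitem{KW} Y. Kodama and L. Williams, \emph{The full Kostant--Toda hierarchy on the positive flag variety}, Comm. Math. Phys. 335 (2015).

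\bibitem{LM} E. Lee and M. Masuda, \emph{Generic torus orbit closures in Schubert varieties}, J. Combin. Theory Ser. A 170 (2020); arXiv:1807.02904.

\bibitem{LMP1} E. Lee, M. Masuda and S. Park, \emph{Toric Bruhat interval polytopes}, J. Combin. Theory Ser. A 179 (2021); arXiv:1904.10187.

\bibitem{LMP2} E. Lee, M. Masuda and S. Park, \emph{Torus orbit closures in the flag variety}, arXiv:2203.16750.

\bibitem{Lu} G. Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{Ma} O. Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem{MP} R. V. Moody and J. Patera, \emph{Quasicrystals and icosians}, J. Phys. A 26 (1993).

\bibitem{Pa} L. Patimo, \emph{A combinatorial formula for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, Int. Math. Res. Not. (2021); arXiv:1811.08184.

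\bibitem{Pl} D. Plaza, \emph{Graded cellularity and the monotonicity conjecture}, J. Algebra 473 (2017); arXiv:1410.2136.

\bibitem{TW} E. Tsukerman and L. Williams, \emph{Bruhat interval polytopes}, Adv. Math. 285 (2015).

\bibitem{WY} A. Woo and A. Yong, \emph{When is a Schubert variety Gorenstein?}, Adv. Math. 207 (2006).

\end{thebibliography}

\end{document}
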